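\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Periodic fifth order KdV type equations]
{A short proof of local well-posedness for periodic fifth order KdV type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Li proved that the periodic fifth order equation with nonlinearity
$P_1(u)\p_xu+P_2(u)(\p_xu)^2$, for polynomials $P_1$ and $P_2$, is locally well-posed in $H^s$ when $s>1$.
We give a short self-contained proof, which also reaches $s=1$.
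It rests on one pointwise inequality between frequencies and on the $L^4$ Strichartz estimate.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq}
\begin{cases}
\p_tu+\p_x^5u+P_1(u)\p_xu+P_2(u)(\p_xu)^2=0,\\
u(x,0)=\phi(x),\qquad x\in\T=\R/2\pi\Z,
\end{cases}
\end{equation}
where $P_1,P_2$ are real polynomials and $\phi$ is real-valued. Write $\Pi f=\frac1{2\pi}\int_\T f\,dx$ for the mean of $f$, and let
\begin{equation}\label{gauge}
\G u(x,t)=u\Big(x+\int_0^t\Pi P_1(u(\tau))\,d\tau,\ t\Big).
\end{equation}
The space $Y_s^\delta\subset C([-\delta,\delta];H^s)$ below is defined in Section \ref{secL4}.

\begin{theorem}\label{main}
For $s\geq1$, the problem \eqref{eq} is locally well-posed in $H^s(\T)$. That is, for every $\rho>0$ there is $\delta>0$ such that, whenever $\|\phi\|_{H^s}\leq\rho$, there is exactly one solution $u\in C([-\delta,\delta];H^s)$ with $\G u\in Y_s^\delta$. On this ball of data, $\phi\mapsto u$ is continuous into $C([-\delta,\delta];H^s)$ and $\phi\mapsto\G u$ is Lipschitz into $Y_s^\delta$.
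\end{theorem}

For $s>1$ this is the main theorem of Hu and Li \cite[Theorem 1.1]{HL}, with the same gauge transform and the same solution space. They state the endpoint $s=1$ for $P_1=0$ and $\deg P_2\leq1$. They also show that Picard iteration fails for $s<1$ when $P_2(u)=u$ \cite[Section 2]{HL}. A small addition to our argument recovers their second theorem.

\begin{theorem}\label{second}
If $P_2=0$, the conclusion of Theorem \ref{main} holds for all $s>1/2$.
\end{theorem}

\begin{remark}
Real values are needed only to make sense of \eqref{gauge}. If $P_1=0$, the proof of Theorem \ref{main} allows complex data and coefficients.
\end{remark}

Bourgain \cite{B2} solved \eqref{eq} for large $s$, and Tsugawa \cite{Ts} has treated more general polynomial nonlinearities for sufficiently smooth data. The only proof we know for all $s>1$ is that of \cite{HL}. It uses the $L^4$ estimate, an $L^6$ estimate derived from the divisor bound, and embeddings interpolated from these. The two nonlinear terms are handled separately, each by a nested case analysis of the sizes of the frequencies.

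Here both terms are written as values of one multilinear form. We never compare the frequencies of the two differentiated factors with those of the others. Instead, Lemma \ref{key} bounds the output frequency by a single expression, and two applications of H\"older's inequality finish the estimate. No $L^6$ estimate is needed. In addition, the nonlinearity is placed in $X_{s,-1/3}$ rather than $X_{s,-1/2}$. This supplies the small power of $\delta$, and it removes the need to estimate a second, $\ell^2L^1$ type, norm of the nonlinearity.

The framework is standard. The spaces $X_{s,b}$ and the $L^4$ estimate are due to Bourgain \cite{B1}. The gauge transform and the space $Y_s$ are as in \cite{St,CKSTT}, and Lemma \ref{linear} is a special case of \cite[Lemma 2.1]{GTV}. The device in Lemma \ref{key} of merging the small frequencies, at the cost of an error $O(n_1^4|n_2|)$, is not new either. Such errors occur in \cite{HL}. For equations with nonlinearity $\p_xP(u)$ and lower order dispersion, closely related resonance alternatives were proved by Oh and Stefanov \cite[Proposition 2]{OS} and by Shin \cite[Lemma 2.3]{Sh}, who also uses an inclusion--exclusion symbol like our $\chi$. Our contribution is the common form for the two terms, the reduction of its estimate to one inequality, and the observation that $L^4$ then suffices.

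Theorem \ref{main} is proved in Sections \ref{secL4}--\ref{secProp}, including the standard lemmas. Section \ref{secSecond} is needed only for Theorem \ref{second}.

\section{An $L^4$ estimate}\label{secL4}

Define $\wh u$ by $u(x,t)=\sum_n\int\wh u(n,\lambda)e^{inx+i\lambda t}\,d\lambda$. Put $\br{y}=1+|y|$, and call $\sigma=\lambda+n^5$ the modulation. Let $J$ and $\Lambda$ be the Fourier multipliers with symbols $\br n$ and $\br\sigma$. We write $\|\cdot\|_p$ for the $L^p$ norm on $\T\times\R$ or on $\Z\times\R$. Implicit constants may depend on $s$ and on the polynomials, but never on $\delta$.

The spaces $X_{s,b}$ and $Y_s$ have the norms
\[
\|u\|_{s,b}=\|\br n^s\br\sigma^b\wh u\|_2,\qquad
\|u\|_{Y_s}=\|u\|_{s,\frac12}+\|\br n^s\wh u\|_{\ell^2_nL^1_\lambda}.
\]
The Banach space $Y_s^\delta$ consists of the restrictions to $|t|\leq\delta$ of elements of $Y_s$, normed by the infimum over all extensions. By Cauchy--Schwarz and Fourier inversion, $X_{s,3/5}\subset Y_s\subset C_b(\R;H^s)$ and
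\begin{equation}\label{Linf}
\|u\|_\infty\leq\|\wh u\|_1\lesssim\|u\|_{Y_s}\qquad(s>1/2).
\end{equation}

The next lemma is a non-sharp form of Bourgain's estimate. The Cauchy--Schwarz argument is of the kind used in \cite{KPV}.

\begin{lemma}\label{L4}
$\|u\|_4\lesssim\|u\|_{0,\frac13}$.
\end{lemma}

\begin{proof}
Complex conjugation preserves both norms and changes the sign of $n$. So we may assume that $\wh u$ is supported in $n\geq0$. By Plancherel and Cauchy--Schwarz,
$\|u\|_4^4=\|u^2\|_2^2\lesssim\|u\|_{0,\frac13}^4\sup_{n\geq0,\,\lambda}M(n,\lambda)$, where
\[
M(n,\lambda)=\sum_{m=0}^n\int\frac{d\mu}{\br{\mu+m^5}^{2/3}\br{\lambda-\mu+(n-m)^5}^{2/3}}
\lesssim\sum_{m=0}^n\br{q(m)}^{-1/3}
\]
and $q(m)=\lambda+m^5+(n-m)^5$. For $n=0$ the sum has one term. For $n\geq1$, $q$ is a quartic with leading coefficient $5n$. If $z_1,\dots,z_4$ are the real parts of its roots, then $|q(m)|\geq\min_j|m-z_j|^4$. Hence $M\lesssim\sum_j\sum_{m\in\Z}\br{m-z_j}^{-4/3}\lesssim1$.
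\end{proof}

\section{Estimates for the Duhamel term}

Let $S(t)=e^{-t\p_x^5}$, and fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$.

\begin{lemma}\label{linear}
For $0<\delta\leq1$,
\[
\|S(t)\phi\|_{Y_s^\delta}\lesssim\|\phi\|_{H^s},\qquad
\Big\|\int_0^tS(t-\tau)w(\tau)\,d\tau\Big\|_{Y_s^\delta}\lesssim\delta^{1/15}\|w\|_{s,-\frac13}.
\]
\end{lemma}

\begin{proof}
Note that $\|u\|_{s,b}\sim\|S(-t)u\|_{H^b_tH^s_x}$, and recall that $X_{s,3/5}\subset Y_s$. The extension $\psi(t)S(t)\phi$ gives the first bound. The second follows by applying
\begin{equation}\label{scalar}
\Big\|\psi(t/\delta)\int_0^tf\Big\|_{H^{3/5}(\R)}\lesssim\delta^{1/15}\|f\|_{H^{-1/3}(\R)}
\end{equation}
to each spatial Fourier coefficient of $S(-t)w$.

To prove \eqref{scalar} for $\delta=1$, write $f=G+G'$ with $\|G\|_{H^{2/3}}\sim\|f\|_{H^{-1/3}}$. Then
$\psi\int_0^tf=\psi G-\psi G(0)+\psi\int_0^tG$,
and each term has $H^{2/3}$ norm $\lesssim\|G\|_{H^{2/3}}$. In general, the function on the left of \eqref{scalar} is $\delta K(t/\delta)$, where $K(t)=\psi(t)\int_0^tf(\delta\tau)\,d\tau$. By scaling and the case $\delta=1$,
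\[
\|\delta K(\cdot/\delta)\|_{H^{3/5}}\lesssim\delta^{\frac9{10}}\|K\|_{H^{3/5}}
\lesssim\delta^{\frac9{10}}\|f(\delta\,\cdot)\|_{H^{-1/3}}
\lesssim\delta^{\frac9{10}-\frac56}\|f\|_{H^{-1/3}}.\qedhere
\]
\end{proof}

\section{Local well-posedness of \eqref{eq}}\label{secLWP}

Translations act continuously on $H^s$ and preserve means. Hence $\G$ is a homeomorphism of the real-valued functions in $C([-\delta,\delta];H^s)$, and its inverse is obtained by changing the sign of the integral in \eqref{gauge}. For such functions the nonlinearity lies in $C_tL^1_x$, so the equation makes sense for each Fourier coefficient. Differentiating the coefficients shows that $u$ solves \eqref{eq} if and only if $v=\G u$ solves
\begin{equation}\label{veq}
\p_tv+\p_x^5v+w(v)=0,\qquad v(0)=\phi,
\end{equation}
where $w(v)=\big(P_1(v)-\Pi P_1(v)\big)v_x+P_2(v)v_x^2$.

Introduce the form
\[
B(f,g,U)=fgU-f\,\Pi(gU)-g\,\Pi(fU).
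\]
For any polynomial $P$, the function $P(v)v_x$ is a derivative, so its mean is zero. Therefore
\begin{equation}\label{wB}
w(v)=B\big(v_x,1,P_1(v)\big)+B\big(v_x,v_x,P_2(v)\big).
\end{equation}
Thus one estimate, proved in Section \ref{secProp}, controls both terms.

\begin{proposition}\label{multi}
For $s\geq1$ and $k\geq2$,
\[
\|B(f,g,u_1\cdots u_k)\|_{s,-\frac13}\lesssim\|f\|_{Y_{s-1}}\|g\|_{Y_{s-1}}\prod_{j=1}^k\|u_j\|_{Y_s}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\delta\leq1$. The solutions of \eqref{veq} in $Y_s^\delta$ are the fixed points of
\[
Tv=S(t)\phi-\int_0^tS(t-\tau)w(v(\tau))\,d\tau.
\]
The constant $1$ has the extension $\psi(t)$, so its $Y_s^\delta$ norm is bounded uniformly in $\delta$. Inserting factors $1$, we may regard every monomial of $P_1$ and $P_2$ as a product of at least two factors.

By \eqref{wB}, the difference $w(v)-w(\tilde v)$ is a finite linear combination of terms $B(f,g,u_1\cdots u_k)$, in each of which one entry is $v-\tilde v$ or $(v-\tilde v)_x$. Extend all entries to $t\in\R$, at most doubling their norms. This does not change $B$ for $|t|\leq\delta$. Lemma \ref{linear} and Proposition \ref{multi} then give
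\begin{equation}\label{contr}
\|Tv-T\tilde v\|_{Y_s^\delta}\leq C(R)\,\delta^{1/15}\|v-\tilde v\|_{Y_s^\delta}
\qquad\text{if }\|v\|_{Y_s^\delta},\|\tilde v\|_{Y_s^\delta}\leq R.
\end{equation}
Also $\|T0\|_{Y_s^\delta}\leq C_0\|\phi\|_{H^s}$. Take $R=2C_0\rho$, and choose $\delta$ with $C(R)\delta^{1/15}\leq1/2$. Then $T$ is a contraction of the closed ball of radius $R$ in the real-valued part of $Y_s^\delta$. Its fixed point is a $2C_0$-Lipschitz function of $\phi$.

Now let $v,\tilde v\in Y_s^\delta$ be any two solutions with the same data. By \eqref{contr} they agree on a time interval whose length depends only on their norms. The norms are invariant under time translation and do not increase under restriction, so finitely many repetitions give $v=\tilde v$. Applying $\G^{-1}$ proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{multi}}\label{secProp}

Let $l,m,n_1,\dots,n_k$ be the spatial frequencies of $f,g,u_1,\dots,u_k$, and set
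\[
n=l+m+\sum_jn_j,\qquad \Omega=n^5-l^5-m^5-\sum_jn_j^5.
\]
Then $B(f,g,u_1\cdots u_k)$ is the multilinear Fourier multiplier with symbol
\[
\chi=1-\mathbf 1_{\{n=l\}}-\mathbf 1_{\{n=m\}}.
\]

\begin{lemma}\label{key}
If $|n_1|\geq\dots\geq|n_k|$ and $\chi\neq0$, then
\[
\br n\lesssim|\Omega|^{1/4}+\br{n_1}\br{n_2}^{1/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $|n|>4k|n_1|$ and, by symmetry, that $|l|\geq|m|$. Then $r=\sum_jn_j$ satisfies $|r|<|n|/4$. Hence
\[
|n-r|=|l+m|\geq\tfrac34|n|,\qquad |l|\geq\tfrac38|n|,\qquad |n-m|=|l+r|\geq\tfrac18|n|.
\]
In particular $n\neq m$, and so $\chi\neq0$ forces $n\neq l$. Since $n=l+m+r$, we have the identity
\[
n^5-l^5-m^5-r^5=\tfrac52\,(n-l)(n-m)(n-r)\,(n^2+l^2+m^2+r^2).
\]
The right side has absolute value $\gtrsim n^4|n-l|$. The left side differs from $\Omega$ by $r^5-\sum_jn_j^5$, which is $O(n_1^4|n_2|)$ because $r=n_1+O(|n_2|)$. Therefore
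\begin{equation}\label{sharp}
n^4\leq n^4|n-l|\lesssim|\Omega|+n_1^4|n_2|,
\end{equation}
and the lemma follows.
\end{proof}

We turn to the proposition. Normalize the norms on its right side to be $1$. They depend only on the moduli of the Fourier transforms. So by duality it suffices to prove that
\begin{equation}\label{dual}
\int\br n^s|\chi|\;\wh h\,\wh f\,\wh g\,\prod_j\wh{u_j}\lesssim1
\qquad\text{whenever }\|h\|_{0,\frac13}\leq1,
\end{equation}
where all the transforms are nonnegative. The integral runs over the space-time frequencies of $f,g,u_1,\dots,u_k$, and $\wh h$ is evaluated at their sum. By monotone convergence we may take the transforms to be bounded and compactly supported. Since $\br n\leq\br l\br m\prod_j\br{n_j}$, the factor $\br n^{s-1}$ can be absorbed into $f,g,u_1,\dots,u_k$. Thus we may take $s=1$.

The modulations of the factors satisfy $\sigma_h-\sigma_f-\sigma_g-\sum_j\sigma_j=\Omega$. Hence Lemma \ref{key} gives, for every ordering of the $|n_j|$,
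\begin{equation}\label{point}
\br n|\chi|\lesssim\br{\sigma_h}^{\frac14}+\br{\sigma_f}^{\frac14}+\br{\sigma_g}^{\frac14}
+\sum_j\big(\br{n_j}+\br{\sigma_j}^{\frac14}\big)\prod_{i\neq j}\br{n_i}^{\frac14}.
\end{equation}
Insert this in \eqref{dual}. By Plancherel, each term becomes the integral of a product over $\T\times\R$.

By H\"older's inequality, Lemma \ref{L4} and \eqref{Linf}, the first term contributes at most a constant times
\[
\|\Lambda^{1/4}h\|_2\,\|f\|_4\,\|g\|_4\prod_j\|u_j\|_\infty\lesssim1.
\]
Since $h,f,g$ are all bounded in $X_{0,1/3}$, the second and third terms obey the same bound with these three functions permuted.

The $j$th term of the sum contributes at most a constant times
\[
\|h\|_4\,\|f\|_4\,\|g\|_4\,\big(\|Ju_j\|_4+\|\Lambda^{1/4}u_j\|_4\big)\prod_{i\neq j}\|J^{1/4}u_i\|_\infty.
\]
Lemma \ref{L4} bounds the $L^4$ norms of $h,f,g$ and $Ju_j$. The norms $\|J^{1/4}u_i\|_\infty$ are bounded by \eqref{Linf} with $s=3/4$. Finally, by Hausdorff--Young, H\"older and \eqref{Linf},
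\[
\|\Lambda^{1/4}u_j\|_4\lesssim\|\br\sigma^{1/4}\wh{u_j}\|_{4/3}
\leq\|\br\sigma^{1/2}\wh{u_j}\|_2^{1/2}\,\|\wh{u_j}\|_1^{1/2}\lesssim1.
\]
This proves \eqref{dual}, and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{second}}\label{secSecond}

Let $s>1/2$ and $P_2=0$. We read $P_1(v)v_x$ as $\p_xQ(v)$ with $Q'=P_1$. Then $w(v)$ is a linear combination of terms $D(v,\dots,v)$, where
\[
D(v_1,\dots,v_p)=\p_x\Big(\prod_jv_j-\sum_jv_j\,\Pi\prod_{i\neq j}v_i\Big).
\]
Appending an argument equal to $1$ does not change $D$, so we may assume that $p=k+2$ with $k\geq2$. The argument of Section \ref{secLWP} applies once we know that
\begin{equation}\label{Dest}
\|D(v_1,\dots,v_p)\|_{s,-\frac13}\lesssim\prod_j\|v_j\|_{Y_s}.
\end{equation}

Normalize and dualize as in \eqref{dual}. Since $D$ is symmetric, we may call its arguments $f,g,u_1,\dots,u_k$ and restrict the integral to $|l|\geq|m|\geq|n_1|\geq\dots\geq|n_k|$. There $\br n^s\lesssim\br l^s$, so we absorb $\br n^s$ by replacing $f$ with $F=J^sf$.

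The symbol $d$ of $D$ is always $O(|n|)$. If $|n|>4k|n_1|$, then no $n_j$ equals $n$, so $d=in\chi$. If moreover $d\neq0$, then \eqref{sharp} gives
$|d|\lesssim|\Omega|^{1/4}+|n_1|\,(|n_2|/|n-l|)^{1/4}$ with $n\neq l$.
We have $y^{1/4}\leq1+y^s$ for $y\geq0$, and $\br{n_1}\leq\br m^s\br{n_1}^s$. Therefore, in all cases,
\[
|d|\lesssim|\Omega|^{1/4}+\br m^s\br{n_1}^s+\frac{\br m^s\br{n_1}^s\br{n_2}^s}{\br{n-l}^s}.
\]
We now drop the restriction on the frequencies and estimate the three contributions.

For the first, bound $|\Omega|^{1/4}$ by the sum of all the $\br\sigma^{1/4}$. Put the factor that receives $\Lambda^{1/4}$ in $L^2$. Put the first two of $h,F,g$ that do not receive it in $L^4$, and all remaining factors in $L^\infty$. The second contribution is at most a constant times
\[
\|h\|_4\|F\|_4\|J^sg\|_4\|J^su_1\|_4\prod_{j\geq2}\|u_j\|_\infty.
\]
For the third, note that $\bar hF$ has spatial frequency $l-n$. This gives the bound
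\[
\|J^{-s}(\bar hF)\|_{L^2_tL^\infty_x}\,\|J^sg\|_4\,\|J^su_1\|_4\,\|J^su_2\|_{L^\infty_tL^2_x}\prod_{j\geq3}\|u_j\|_\infty,
\]
whose first factor is $\lesssim\|\bar hF\|_2\leq\|h\|_4\|F\|_4$ by Sobolev embedding. All three contributions are $\lesssim1$ by Lemma \ref{L4}, \eqref{Linf} and the embedding $Y_s\subset L^\infty_tH^s_x$. This proves \eqref{Dest}. \qed

\begin{thebibliography}{99}

\bibitem{B1} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I, II}, Geom. Funct. Anal. \textbf{3} (1993), 107--156, 209--262.

\bibitem{B2} J. Bourgain, \emph{On the Cauchy problem for periodic KdV-type equations}, J. Fourier Anal. Appl., Kahane Special Issue (1995), 17--86.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Multilinear estimates for periodic KdV equations, and applications}, J. Funct. Anal. \textbf{211} (2004), 173--218.

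\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

\bibitem{HL} Y. Hu and X. Li, \emph{Local well-posedness of periodic fifth-order KdV-type equations}, J. Geom. Anal. \textbf{25} (2015), 709--739. Statements are quoted from arXiv:1108.5394.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{A bilinear estimate with applications to the KdV equation}, J. Amer. Math. Soc. \textbf{9} (1996), 573--603.

\bibitem{OS} S. Oh and A. G. Stefanov, \emph{Smoothing and growth bound of periodic generalized Korteweg--de Vries equation}, J. Hyperbolic Differ. Equ. \textbf{18} (2021), 899--930.

\bibitem{Sh} W. Shin, \emph{Nonlinear smoothing for the periodic dispersion generalized Benjamin--Ono equations with polynomial nonlinearity}, arXiv:2410.13151.

\bibitem{St} G. Staffilani, \emph{On solutions for periodic generalized KdV equations}, Internat. Math. Res. Notices (1997), no. 18, 899--917.

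\bibitem{Ts} K. Tsugawa, \emph{Parabolic smoothing effect and local well-posedness of fifth order semilinear dispersive equations on the torus}, arXiv:1707.09550.

\end{thebibliography}

\end{document}
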